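\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\disk{\mathbb{D}}
\def\Cc{\mathcal{C}} \def\Ec{\mathcal{E}} \def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}} \def\Mc{\mathcal{M}} \def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}} \def\Sc{\mathcal{S}} \def\Wc{\mathcal{W}}
\def\om{\omega} \def\Om{\Omega} \def\la{\lambda} \def\ga{\gamma}
\def\Ga{\Gamma} \def\eps{\varepsilon} \def\ol{\overline}
\def\sm{\setminus} \def\bd{\mathrm{Bd}} \def\0{\varnothing}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}

\title[Stable components in algebraic slices]
{Infinitely renormalizable stable components in algebraic slices of the cubic parameter space}
\author{Claude}
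\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F46; Secondary 37F10, 37F20, 37F25}
\keywords{Complex dynamics; cubic polynomials; polynomial-like maps; hybrid classes; stability}

\begin{abstract}
We study stable components in arbitrary algebraic curves of complex cubic
polynomials. We show that a stable component consisting of infinitely
renormalizable polynomials is always of \emph{queer} type, i.e., its Julia
sets have positive area and carry invariant line fields. The reason is a
transcendence theorem: if the second critical point escapes or is attracted
by a cycle, then the hybrid class of an infinitely renormalizable quadratic
polynomial contains no piece of an algebraic curve. In particular, the local
stable manifold of the Feigenbaum polynomial is transcendental in every
degree $d\ge 3$. No a priori bounds and no restrictions on the combinatorics
are needed.
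\end{abstract}

\maketitle

\section{Introduction}

This paper deals with one-parameter families of complex cubic polynomials.
As usual, $J(f)$ and $K(f)$ stand for the Julia set and the filled Julia set
of $f$. A parameter of a holomorphic family is \emph{stable} if the Julia set
moves holomorphically near it, and a \emph{stable component} is a component
of the set of stable parameters. We say that a stable component is of
\emph{queer type} if its Julia sets have positive area and carry invariant
line fields.

The quadratic family $z^2+c$ serves as a model. Its stable parameters are
dense, and each of its stable components is either hyperbolic or of queer
type \cite{MSS}. By a theorem of Yoccoz, a component of queer type would lie
in the infinitely renormalizable part of the Mandelbrot set $\Mc$ (see
\cite{Mc2}). Thus, in degree two, the density of hyperbolicity is a question
about line fields of infinitely renormalizable maps.

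The cubic parameter space has dimension two and is usually explored through
its slices. Let $\Fc_\la$ be the family of polynomials $\la z+bz^2+z^3$ with
$\la$ fixed, and let $\Pc_\la$ be its intersection with the closure of the
Principal Hyperbolic Domain. Our starting point is the following result of
Blokh, Oversteegen, Ptacek and Timorin.

\begin{thm}[\cite{BOPT}]\label{t:bopt}
If $|\la|\le 1$, then every bounded component of $\Fc_\la\sm\Pc_\la$
consists of stable maps. Either it is of queer type, or one critical point is
captured by a Siegel disk around $0$.
\end{thm}

In $\Fc_\la$, one critical point is tied to the fixed point $0$. We consider
all algebraic slices, with no such constraint.

\begin{dfn}\label{d:slice}
An \emph{algebraic slice} is a smooth connected affine curve $\Cc$ together
with a proper regular map $t\mapsto(\om(t),b(t))\in\C^2$. It defines the
family
$$
f_t(z)=z^3-3\om(t)^2z+b(t)
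$$
with critical points $\om_1(t)=\om(t)$ and $\om_2(t)=-\om(t)$.
\end{dfn}

Every irreducible algebraic curve in the moduli space of cubic polynomials
becomes an algebraic slice after normalization and a finite base change.

A \emph{renormalization} of $f$ of \emph{period} $p$ is a quadratic-like
restriction of $f^{\circ p}$ with connected Julia set whose critical point is
a critical point of $f$. We call $f$ \emph{infinitely renormalizable} if it
has a renormalization hybrid equivalent to an infinitely renormalizable
quadratic polynomial.

A slice may have non-hyperbolic stable components that have nothing to do
with line fields. Namely, one critical point may move in the Fatou set while
the other one remains in a small Julia set of a fixed hybrid class. Hybrid
classes are analytic sets \cite{DH,Ly} (see \cite{LSW} for a recent
generalization), so every hybrid class gives rise to \emph{holomorphic}
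families of this kind; compare \cite{vS} for interval maps. Some of these
families are algebraic. This happens for critically finite classes, and also
for the class of $\la z+z^2$ with $|\la|\le 1$, which contains an open subset
of $\Fc_\la$. Therefore, even if invariant line fields are excluded, the
density of hyperbolicity in a given algebraic slice depends on which hybrid
classes are algebraic. The rigidity theorems of McMullen \cite{Mc1} and of
Dujardin and Favre \cite{DF} do not decide this, since they assume that a
critical point is passive on the \emph{entire} curve. We answer the question
for all infinitely renormalizable classes.

\begin{thm}\label{t:trans}
Let $\Cc$ be an algebraic slice, and let $P$ be an infinitely renormalizable
quadratic polynomial. There are at most countably many $t\in\Cc$ such that
$f_t$ has a renormalization hybrid equivalent to $P$, while the other
critical point of $f_t$ escapes or converges to an attracting cycle.
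\end{thm}

It follows that infinitely renormalizable maps behave in every algebraic
slice as they do in the quadratic family.

\begin{mthm}
Let $\Wc$ be a stable component of an algebraic slice. If $\Wc$ consists of
infinitely renormalizable polynomials, then $\Wc$ is of queer type.
\end{mthm}

Here are two more consequences. The first one applies, in particular, to the
Feigenbaum polynomial, whose hybrid class is its stable manifold under
renormalization.

\begin{cor}\label{c:alldeg}
Let $P$ be an infinitely renormalizable quadratic polynomial, and let
$d\ge 3$. In the space of polynomials of degree at most $d$, the germ at $P$
of the hybrid class of $P$ lies in no algebraic hypersurface.
\end{cor}

\begin{cor}\label{c:hyp}
Suppose that a cubic polynomial $f$ has a renormalization hybrid equivalent
to an infinitely renormalizable polynomial $z^2+c$ with $c\in\bd(\Mc)$, and
that the other critical point of $f$ escapes or converges to an attracting
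cycle. Then $f$ is a limit of hyperbolic polynomials in every algebraic slice
through $f$.
\end{cor}

The proof of Theorem~\ref{t:trans} is topological. We follow a hybrid class
along $\Cc$ and allow the first levels of renormalization to be destroyed on
the way. Deep levels survive at the landing points of all rational parameter
rays. These rays span a subsurface of $\Cc$, on which the orbit of $\om_1$
never hits $\om_2$. By the argument principle, $\om_2$ winds around every
point of this orbit along the boundary of the subsurface. However, a single
boundary curve can account only for an arbitrarily small proportion of the
orbit, and the number of relevant curves is bounded by the topology of $\Cc$.
Our use of escape regions and their parameter rays follows \cite{BH1,BH2,BKM}.

We do not exclude invariant line fields, and so we do not decide whether the
components in Theorem~\ref{t:bopt} exist. Neither do we classify algebraic
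hybrid classes of finitely renormalizable polynomials.

\medskip

{\footnotesize \emph{Notation and Preliminaries:} closure and boundary are
denoted by $\ol A$ and $\bd(A)$. We set $a_n(t)=f_t^{\circ n}(\om_1(t))$, and
often omit $t$. The Green function of $f_t$ is denoted by $G_t$, and
$e_i(t)=G_t(\om_i(t))$ are the critical escape rates. The function $e_i$ is
continuous, and it is harmonic where it is positive. The function
$\max(e_1,e_2)$ is proper on $\Cc$ \cite{BH1}. The \emph{ends} of $\Cc$ are
the finitely many points added in its smooth compactification $\widehat\Cc$.
An external ray is \emph{smooth} if it does not run into an escaping
precritical point. For a loop $\ga$ in $\Cc$ and a continuous non-vanishing
function $u$ on $\ga$, we write $w_\ga(u)$ for the winding number of $u$
around $0$. For polynomial-like maps and renormalization, we refer to
\cite{DH,Mc2}.\par}

\section{Renormalizations and periodic cuts}\label{s:cuts}

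We will use the following standard facts.

\begin{enumerate}
\item[(Q1)] After a slight shrinking, a quadratic-like restriction of
$f_{t_0}^{\circ p}$ extends to an analytic family over a disk around $t_0$.
In an analytic family over a disk, the members hybrid equivalent to a given
$z^2+c$, $c\in\Mc$, form an analytic subset \cite[Chapter II]{DH}. Thus this
subset is either countable or the whole disk. In the latter case, the
restriction of the hybrid conjugacy to the Julia set is unique and depends
continuously on the parameter.

\item[(Q2)] Two renormalizations with the same period and the same critical
point have the same filled Julia set \cite[Chapters 5 and 7]{Mc2}.

\item[(Q3)] Let $Q$ be an infinitely renormalizable quadratic polynomial.
All its cycles are repelling, its critical orbit is infinite, and it has
simple renormalizations of arbitrarily large periods. No periodic point lies
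in infinitely many of the small Julia sets around the critical point
\cite[Chapters 7 and 8]{Mc2}. For a simple renormalization of period
$\ell\ge 2$, two periodic rays land at the $\beta$-fixed point of the small
Julia set containing the critical value. They bound a sector that contains
$Q^{\circ n}(0)$ exactly when $n\equiv 1\pmod\ell$ \cite{Mi3}.

\item[(Q4)] Only countably many polynomials $z^2+c$ have a renormalization
hybrid equivalent to a given $Q$ as in (Q3). Indeed, we may pass to a deeper
renormalization that is simple. There are countably many small copies of
$\Mc$, and straightening is injective on each of them \cite{DH,Mi3}.
\end{enumerate}

Until the end of Section~\ref{s:wind}, we fix an algebraic slice $\Cc$, an
infinitely renormalizable quadratic polynomial $P_0$, and an integer
$p_0\ge 1$. Define $P_k$ and $p_k$ inductively, so that $P_{k+1}$ is the
straightening of a simple renormalization of $P_k$ of period
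$p_{k+1}/p_k\ge 2$.

\begin{dfn}\label{d:omega}
Let $\Om_k$ be the union of all disks in $\Cc$ over which there is an
analytic family of renormalizations of $f_t$ of period $p_k$, with critical
point $\om_1(t)$, all hybrid equivalent to $P_k$. For $t\in\Om_k$, let
$K_k(t)$ be the corresponding small Julia set. Set $\Om=\bigcup_k\Om_k$.
\end{dfn}

By (Q1) and (Q2), if all members of an analytic family are hybrid equivalent
to $Q$, then every renormalization of $Q$ yields, locally, an analytic family
of renormalizations in a constant hybrid class. Hence
$\Om_k\subset\Om_{k+1}$ and $K_{k+1}(t)\subset K_k(t)$.

Let $t\in\Om$. The point $\om_1$ lies in $J(f_t)$ and has an infinite orbit.
Therefore, any attracting or parabolic cycle of $f_t$ attracts $\om_2$. Also,
(Q3) implies that
\begin{equation}\label{e:miss}
\text{a given periodic point is not in the orbit of $K_k(t)$ if $k$ is large.}
\end{equation}

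The next lemma is our tool for enlarging $\Om$.

\begin{lem}\label{l:spread}
Let $(g_t)_{t\in D}$ be an analytic family of quadratic-like restrictions of
$f_t^{\circ q}$ over a disk $D$, with critical point $\om_1(t)$. Assume that
$q$ divides some $p_k$. If, for uncountably many $t\in D\cap\Om$, the filled
Julia set of $g_t$ contains one of the sets $K_k(t)$, then $D\subset\Om$.
\end{lem}

\begin{proof}
For every such $t$, we may choose $k$ so large that $q$ divides $p_k$. Then
$g_t$ has a connected Julia set and a renormalization of period $p_k/q$
hybrid equivalent to $P_k$. By (Q4), there are only countably many
possibilities for $k$ and for the hybrid class of $g_t$. One of them occurs
uncountably often. By (Q1), the hybrid class of $g_t$ is constant on $D$, and
so $D\subset\Om_k$.
\end{proof}

A smooth ray with a rational argument lands at a point that is eventually
mapped to a repelling or parabolic cycle. Call the ray \emph{regular} if this
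cycle is repelling and the orbit of the landing point contains no critical
points. Lemma~\ref{l:regular} goes back to Douady and Hubbard. The
preperiodic case follows from the periodic one by pulling back.

\begin{lem}[Lemma B.1 of \cite{GM}]\label{l:regular}
A regular ray remains regular under small perturbations of the polynomial.
Its closure moves continuously, and its landing point is the holomorphic
continuation of the original one.
\end{lem}

A \emph{cut} is the union of two smooth rays and their common landing point,
called the \emph{vertex}. Suppose that two given rays are regular for all
parameters in a connected set. By Lemma~\ref{l:regular}, they form a cut
either for all these parameters or for none. If the orbit of a point $z$
misses a cut, then the \emph{side sequence} of $z$ records the sides of the
cut visited by $z,f(z),f^{\circ 2}(z),\dots$

Cuts of a small Julia set can be realized by rays of the ambient polynomial.
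See \cite{Le,PZ} for much more precise results.

\begin{lem}\label{l:corresp}
Let $K$ be the Julia set of a renormalization $g$ of $f$, hybrid equivalent
to an infinitely renormalizable polynomial $Q$. Assume that $K(f)$ is
connected or that $K$ is a component of $K(f)$. Consider a periodic cut of
$Q$, and let $z\in K$ correspond to its vertex. Then two periodic rays of
$f$, possibly broken, land at $z$. They can be chosen so that, if they are
smooth, they divide $K\sm\{z\}$ into the same two parts as the given cut.
\end{lem}

\begin{proof}
Let $K$ be a component of a disconnected set $K(f)$. By
\cite[Theorems A--C]{PZ}, the arguments of the rays of $f$ accumulating on
$K$ are mapped onto $\R/\Z$ by a monotone finite-to-one semiconjugacy of
degree one, and corresponding rays have corresponding limit sets. Choose
periodic preimages of the two given arguments. Since landing points of rays
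are dense in $K$, monotonicity implies the claim.

Now let $K(f)$ be connected. Replace $g$ with an iterate fixing $z$ and both
rays of the cut. Let $L$ be the entire function with $L(0)=z$, $L'(0)=1$ and
$g(L(w))=L(\rho w)$, where $\rho=g'(z)$. Lift the germ of $K$ at $z$ by $L$,
and spread it over the plane by multiplication by $\rho$. We obtain a closed
set $\widetilde K$ with $L(\widetilde K)\subset K$. In the same way, each ray
of the cut gives a curve joining $0$ to $\infty$ in a component $A$ of
$\C\sm\widetilde K$.

The domain $A$ contains the lift of every Stolz angle around this ray. Hence
$L(A)$ contains a Jordan curve surrounding $K$, and so it meets
$\C\sm K(f)$. Thus some component of $L^{-1}(\C\sm K(f))$ lies in $A$. Every
such component contains the lift of a periodic ray of $f$ landing at $z$, see
\cite{EL} and \cite[\S18]{Mi1}. The two rays of $f$ so obtained approach $z$
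in the same gaps of $K$ as the two rays of the cut.
\end{proof}

We can now separate the orbit of $\om_1$ into many parts.

\begin{lem}\label{l:cuts}
For every $t\in\Om$, there is a sequence of periodic cuts $\Ga_m$ of $f_t$
with the following properties:
\begin{enumerate}
\item their vertices are repelling and have periods tending to infinity;
\item both critical orbits miss $\Ga_m$;
\item the side sequence of $\om_1$ with respect to $\Ga_m$ is periodic, and
its minimal period tends to infinity with $m$.
\end{enumerate}
\end{lem}

\begin{proof}
If $K(f_t)$ is connected, set $K=K_k(t)$ for some $k$. Otherwise, let $K$ be
the component of $K(f_t)$ containing $\om_1$. It contains $K_k(t)$, hence it
is periodic and is the Julia set of a renormalization \cite{BH2}. In both
cases, we have a renormalization of some period $p$ with Julia set $K$, whose
straightening $Q$ is infinitely renormalizable.

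Apply Lemma~\ref{l:corresp} to the cuts of $Q$ described in (Q3), for periods
$\ell\to\infty$. The periods of their vertices tend to infinity. The orbit of
$\om_2$ can meet at most one cycle of periodic points, and periodic rays from
at most one cycle of arguments. After discarding finitely many terms, we
obtain cuts satisfying (1) and (2).

Fix one of these cuts. By \eqref{e:miss}, the orbit of $K_k(t)$ misses it for
large $k$. Since $K_k(t)$ is connected, the side sequence of $\om_1$ has
period $p_k$. The subsequence recording the points $a_{jp}$, $j\ge 0$, has
minimal period $\ell$. Therefore, the minimal period of the whole sequence is
at least $\ell$.
\end{proof}

\section{Escape regions and their boundaries}\label{s:escape}

An \emph{escape region} is a component of the set $\{t\in\Cc\mid e_2(t)>0\}$.

\begin{lem}\label{l:escape}
An escape region $W$ that meets $\Om$ is contained in $\Om$.
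\end{lem}

\begin{proof}
Let $X$ be a component of $W\cap\Om$, and let $t_0\in\ol X\cap W$. It
suffices to show that $t_0\in\Om$. Note that $e_1=0$ on $\ol X$.

For $t\in\ol X\cap W$ and $n\ge 1$, let $B_n(t)$ be the component of
$\{G_t<2e_2(t)/3^n\}$ containing $\om_1$. The level $2e_2(t)/3^n$ is not
critical for $G_t$, so $B_n(t)$ is a Jordan disk depending continuously on
$t$. Since $G_t(a_j)=0$, the condition $a_j\in B_n$ holds either everywhere
or nowhere on the connected set $\ol X\cap W$.

The intersection of the disks $B_n(t)$ is the component of $K(f_t)$
containing $\om_1$. On $X$, this component is periodic. Hence it has the same
minimal period $q$ for all $t\in\ol X\cap W$, and $q$ divides some $p_k$. For
large $n$, the map $f_{t_0}^{\circ q}:B_{n+q}(t_0)\to B_n(t_0)$ is
quadratic-like. Extend it to an analytic family. For $t\in X$ close to $t_0$,
its filled Julia set contains the component of $\om_1$ in $K(f_t)$. By
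Lemma~\ref{l:spread}, we have $t_0\in\Om$.
\end{proof}

Let $\Ec$ be the union of the escape regions contained in $\Om$, and let $W$
be one of them. Both escape rates vanish on $\bd(W)$, so $\bd(W)$ is compact.
By the maximum principle, $W$ is unbounded. Hence $W$ contains a punctured
neighborhood of an end of $\Cc$. In particular, $\Ec$ has finitely many
components.

For $t\in\Ec$, let $\Phi(t)$ be the B\"ottcher coordinate of the critical
value $f_t(\om_2)$. Since $\log|\Phi|=3e_2$ and $e_1=0$, the map
$\Phi:W\to\C\sm\ol\disk$ is holomorphic and proper. For $\theta\in\R/\Z$, set
$$
\Rc(\theta)=\{t\in\Ec\mid \arg\Phi(t)=2\pi\theta\}.
$$
This set has finitely many components, and each of them reaches an end of
$\Cc$. A dynamic ray of $f_t$, $t\in\Ec$, with argument $\alpha$ is smooth
unless $t\in\Rc(3^j\alpha)$ for some $j\ge 1$.

To follow renormalizations to the boundary of $\Ec$, we need the standard
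thickening of puzzle pieces. Let $\Gc$ be the union of the forward images of
a periodic cut with repelling vertex, and assume that both critical orbits
miss $\Gc$. The components of $\C\sm f^{-n}(\Gc)$ are called \emph{pieces of
depth} $n$. They are simply connected, and $f$ maps every piece of depth
$n+1$ properly onto a piece of depth $n$.

\begin{lem}[see \cite{Mi2,Ki}]\label{l:thick}
Let $J(f)$ be connected. If $Y'\subset Y$ are pieces and
$f^{\circ q}:Y'\to Y$ is proper of degree two, then $f^{\circ q}$ has a
quadratic-like restriction whose domain contains $\ol{Y'}\cap K(f)$.
\end{lem}

This restriction is obtained by truncating the pieces by equipotentials,
adding small disks around their vertices, and pushing their boundary rays
slightly outwards.

\begin{lem}\label{l:persist}
Let $X\subset\Om$ be a connected set with more than one point. Suppose that
either
\begin{enumerate}
\item[(a)] $X\subset\Rc(\theta)$ for a rational $\theta$, or
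\item[(b)] $f_t$ has an attracting cycle for every $t\in X$.
\end{enumerate}
Then the closure of $X$ in $\Cc$ is contained in $\Om$.
\end{lem}

\begin{proof}
Let $t_0\in\ol X$. By Lemma~\ref{l:escape}, we may assume that $J(f_{t_0})$
is connected. Fix $t_*\in X$, and consider the cuts $\Ga_m$ of $f_{t_*}$ from
Lemma~\ref{l:cuts}. The side sequence of $\om_2$ with respect to $\Ga_m$ is
eventually periodic, with a period independent of $m$. This period is the
eventual period of $\theta$ in case (a), and the period of the attracting
cycle in case (b). Choose $\Ga=\Ga_m$ with $m$ so large that:
\begin{enumerate}
\item[(i)] the side sequence of $\om_2$ differs from that of every $a_j$;
\item[(ii)] the rays of $f_{t_0}$ with the arguments of $\Ga$ land at
repelling points whose cycles are not in the critical orbits.
\end{enumerate}
Condition (ii) can be met because it excludes finitely many cycles, and each
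of them receives finitely many rays.

Let $\Gc$ be the union of the forward images of $\Ga$. For $t\in X$, the
polynomial $f_t$ has no parabolic cycles, and $\om_1$ is bounded and not
preperiodic. The point $\om_2$ is either attracted or escapes along rays
whose arguments do not occur in $\Gc$. Together with (ii), this shows that
all rays in all preimages of $\Gc$ are regular on the connected set
$X\cup\{t_0\}$, and that the critical orbits miss their closures. By
Lemma~\ref{l:regular}, two given points of the critical orbits lie in the
same piece of depth $n$ either for all these parameters or for none.

Write $Y_n(z)$ for the piece of depth $n$ containing $z$. By \eqref{e:miss},
for large $k$ the orbit of $K_k(t_*)$ misses $\Gc$. Hence
$a_{p_k}\in Y_n(a_0)$ for all $n$. Let $q\ge 1$ be the least integer such
that $a_q\in Y_n(a_0)$ for all $n$. Then $a_{j+q}\in Y_n(a_j)$ for all $j$
and $n$, and $q$ divides $p_k$.

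If $n$ is large, then $\om_1\notin Y_n(a_j)$ for $0<j<q$ by the choice of
$q$, and $\om_2\notin Y_n(a_j)$ for $0\le j<q$ by (i). Thus the map
$f_{t_0}^{\circ q}:Y_{n+q}(a_0)\to Y_n(a_0)$ has degree two. Apply
Lemma~\ref{l:thick}, and extend the resulting quadratic-like map to an
analytic family $(g_t)$.

Let $t\in X$ be close to $t_0$. The pieces move continuously, and $K(f_t)$ is
upper semicontinuous in $t$. Hence the domain of $g_t$ contains
$Y_{n+q}(a_0)\cap K(f_t)$. By \eqref{e:miss}, for large $k$ the continua
$f_t^{\circ jq}(K_k(t))$, $j\ge 0$, miss all preimages of $\Gc$. They contain
the points $a_{jq}$, so they lie in $Y_{n+q}(a_0)$. Therefore, $K_k(t)$ lies
in the filled Julia set of $g_t$. Every neighborhood of $t_0$ contains
uncountably many points of $X$, and Lemma~\ref{l:spread} gives $t_0\in\Om$.
\end{proof}

Let us apply Lemma~\ref{l:persist} in each of the two cases.

\begin{cor}\label{c:rays}
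For every rational $\theta$, the closure of $\Rc(\theta)$ in $\Cc$ lies in
$\Om$, and it has only finitely many points outside $\Ec$.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{l:persist}. Let $t_0\notin\Ec$ be a
limit point of $\Rc(\theta)$, and let $\theta$ have preperiod $l$ and period
$n$. Consider the ray of $f_{t_0}$ with argument $\theta$.

If it is regular, then, by Lemma~\ref{l:regular}, it lands at
$f_{t_0}(\om_2)$. If it is not regular, then the orbit of its landing point
contains a critical point or a parabolic cycle. In all cases, either
$f_{t_0}^{\circ n}$ has a fixed point of multiplier $1$, or a critical point
$c$ satisfies $f_{t_0}^{\circ l+n+1}(c)=f_{t_0}^{\circ l+1}(c)$. These are
algebraic conditions, and they fail on $\Ec$. Hence they hold at finitely
many points of $\Cc$.
\end{proof}

\begin{cor}\label{c:attr}
If $f_t$ has an attracting cycle for some $t\in\Om$, then $\Ec\ne\0$.
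\end{cor}

\begin{proof}
Let $X$ be a component of the open set of all $t\in\Om$ for which $f_t$ has
an attracting cycle. Both escape rates vanish on $X$, so $X\ne\Cc$. Take
$t_0\in\bd(X)$. By Lemma~\ref{l:persist}, we have $t_0\in\Om$.

Suppose that $e_2$ vanishes near $t_0$. Then both critical orbits form normal
families near $t_0$, and $t_0$ is stable \cite{MSS}. Attracting cycles
persist in a stable family, so $t_0\in X$, a contradiction. Thus $\Om$ meets
an escape region, and Lemma~\ref{l:escape} applies.
\end{proof}

\section{Winding numbers}\label{s:wind}

We now study the regular functions $a_n-\om_2$ on $\Cc$. If $t\in\Om_k$, then
$\om_1$ is a simple critical point of $f_t^{\circ p_k}$, and so
$a_n\ne\om_2$ for $0\le n<p_k$. Since $k$ can be taken arbitrarily large,
\emph{these functions have no zeros in $\Om$}.

\begin{lem}\label{l:pole}
For every $n\ge 0$, the function $a_n-\om_2$ has a pole at every end of $\Cc$
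adjacent to $\Ec$.
\end{lem}

\begin{proof}
Set $R=\exp e_2(t)$, where $t\in\Ec$ tends to the end. The inverse B\"ottcher
map has the form $w+O(1/w)$ and is univalent for $|w|>R$. By the classical
estimates for univalent functions, the points $a_n$, $a_{n+1}$ and $\om_2$
have modulus at most $2R$, while $|f_t(\om_2)|\sim R^3$ as $R\to\infty$. The
identity
$$
a_{n+1}-f_t(\om_2)=(a_n-\om_2)^2(a_n+2\om_2)
$$
shows that $|a_n-\om_2|\to\infty$.
\end{proof}

A Jordan curve in $\Cc$ is \emph{inessential} if it bounds a disk in $\Cc$,
and \emph{essential} otherwise. In Lemma~\ref{l:iness}, the disk is not
assumed to lie in $\Om$.

\begin{lem}\label{l:iness}
If $\ga\subset\Om$ is an inessential Jordan curve, then
$w_\ga(a_n-\om_2)=0$ for all $n\ge 0$.
\end{lem}

\begin{proof}
Orient $\ga$ as the boundary of the disk. Choose $k$ such that
$\ga\subset\Om_k$ and $p=p_k>n$. By (Q1), every point $x\in J(P_k)$
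determines a point $x(t)\in K_k(t)$, which depends continuously on $x$ and on
$t\in\ga$.

The integer $w_\ga(x(t)-y(t))$ is a symmetric locally constant function on
the set of pairs of distinct points $x,y\in J(P_k)$. For any connected space,
the set of such pairs is connected or has two components interchanged by
$(x,y)\mapsto(y,x)$, see \cite{Ei}. Hence this function is constant. In
particular,
\begin{equation}\label{e:equal}
w_\ga(a_{2p}-a_p)=w_\ga(a_p-a_0).
\end{equation}

Write $f_t^{\circ p}(z)-a_p=(z-a_0)^2h_t(z)$. The polynomial $h_t$ has no
zeros in $K_k(t)$, because the renormalization has degree two. Since $J(P_k)$
is connected, $w_\ga(h_t(x(t)))$ does not depend on $x$. Substituting
$z=a_p$, we obtain
$$
w_\ga(a_{2p}-a_p)=2w_\ga(a_p-a_0)+w_\ga(h_t(a_0)).
$$
By the chain rule,
$$
h_t(a_0)=\frac{3^p}{2}\,(a_0-\om_2)\prod_{j=1}^{p-1}(a_j-\om_1)(a_j-\om_2).
$$
Together with \eqref{e:equal}, this gives
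$$
w_\ga(a_p-a_0)+\sum_{j=1}^{p-1}w_\ga(a_j-\om_1)
+\sum_{j=0}^{p-1}w_\ga(a_j-\om_2)=0.
$$
All functions involved are holomorphic in the disk bounded by $\ga$. Thus all
terms are non-negative, and each of them is zero.
\end{proof}

For essential curves, we will use cuts.

\begin{lem}\label{l:sep}
Suppose that two rays with fixed arguments are regular and form a cut for all
$t$ in a loop $\ga$. If this cut separates continuously moving points $x(t)$
and $y(t)$, then $w_\ga(x-y)=0$.
\end{lem}

\begin{proof}
The asymptotic directions of the rays do not depend on $t$. Hence there are
points $x_0$ and $y_0$, independent of $t$, on the sides of $x(t)$ and
$y(t)$, respectively. The two sides are disks moving continuously with $t$.
Therefore, the loop $(x(t),y(t))$ is homotopic to the constant loop
$(x_0,y_0)$ through pairs separated by the cut.
\end{proof}

Assume that $\Ec\ne\0$. Let $\Sc$ be the set of all $t\in\Cc$ for which $f_t$
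has a parabolic cycle or a preperiodic critical point. It is a countable
union of algebraic sets disjoint from $\Ec$, so it is countable. Let $A_N$ be
the set of rational arguments whose denominators divide $N!$. These sets are
finite and invariant under tripling, and they increase to the set of all
rational arguments.

\begin{lem}\label{l:surface}
There is an integer $r\ge 1$ with the following property. For every $N$,
there is a compact, smoothly bounded surface $\Sigma\subset\widehat\Cc$ such
that:
\begin{enumerate}
\item $\Sigma\cap\Cc\subset\Om$, and the ends contained in $\Sigma$ are
exactly the ends adjacent to $\Ec$, all of them interior to $\Sigma$;
\item $\bd(\Sigma)$ is disjoint from $\Sc$ and from the sets $\Rc(\theta)$,
$\theta\in A_N$;
\item $\Sigma$ has at most $r$ essential boundary curves, and each of them
meets $\Ec$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the closure of $\bigcup_{\theta\in A_N}\Rc(\theta)$ in
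$\widehat\Cc$. It contains all ends adjacent to $\Ec$, and every component of
$Z$ contains such an end. By Corollary~\ref{c:rays}, the set
$(Z\cap\Cc)\sm\Ec$ is a finite subset of $\Om$. Surround its points with
disjoint disks in $\Om$.

The union of these disks, of $\Ec$, and of the ends adjacent to $\Ec$ is an
open neighborhood of $Z$. Choose in it a compact, smoothly bounded
neighborhood $\Sigma$ of $Z$. Since $\Sc$ is countable, we can arrange that
$\bd(\Sigma)$ misses $\Sc$. Discard the components of $\Sigma$ that do not
meet $Z$. Properties (1) and (2) hold. A boundary curve disjoint from $\Ec$
lies in one of the chosen disks, so it is inessential.

Disjoint essential curves in $\Cc$ represent a bounded number of isotopy
classes, with a bound depending only on $\Cc$. No class contains three
boundary curves of $\Sigma$. Otherwise, one of them would lie in an annulus
in $\Cc$ bounded by the other two, and the component of $\Sigma$ adjacent to
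it would contain no end.
\end{proof}

We are ready for the central step.

\begin{thm}\label{t:empty}
The set $\Ec$ is empty.
\end{thm}

\begin{proof}
Suppose otherwise, and let $\Sigma_N$ be the surfaces given by
Lemma~\ref{l:surface}. On $\Sigma_N$, the function $a_n-\om_2$ has no zeros,
and it has at least one pole by Lemma~\ref{l:pole}. By the argument principle
and Lemma~\ref{l:iness},
\begin{equation}\label{e:wind}
\sum_i w_{\ga_{N,i}}(a_n-\om_2)<0\qquad\text{for all $N$ and $n$,}
\end{equation}
where $\ga_{N,i}$ are the essential boundary curves of $\Sigma_N$.

Choose a component $S_{N,i}$ of $\Ec\sm\bigcup_{\theta\in A_N}\Rc(\theta)$
that meets $\ga_{N,i}$. Since $\Phi$ is proper, it maps $S_{N,i}$ onto a full
sector of $\C\sm\ol\disk$. Hence there is a point $t_{N,i}\in S_{N,i}$ with
$e_2(t_{N,i})=1$. The set $\Ec\cap\{e_2=1\}$ is compact. Passing to a
subsequence, we may assume that $i$ runs from $1$ to a number $s\le r$
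independent of $N$, and that $t_{N,i}\to t_i\in\Ec$.

By Lemma~\ref{l:cuts}, the polynomial $f_{t_i}$ has a periodic cut $\Ga_i$,
missed by the critical orbits, for which the side sequence of $\om_1$ has
minimal period $q_i>r$. The indices $n$ for which $a_n(t_i)$ and $\om_2(t_i)$
have the same side sequence form at most one residue class modulo $q_i$.
Since $\sum_i 1/q_i<1$, we can fix $n$ that belongs to none of these classes.

For every $i$, some iterate of $f_{t_i}$ takes $a_n$ and $\om_2$ to different
sides of $\Ga_i$. The preimage of $\Ga_i$ under this iterate is a finite
disjoint union of cuts formed by regular rays. One of them, say $\Ga'_i$,
separates $a_n(t_i)$ from $\om_2(t_i)$. Take $N$ so large that the arguments
of all the cuts $\Ga'_i$ belong to $A_N$, and that $\Ga'_i$ persists and
separates these two points at $t_{N,i}$.

Let $t$ belong to the connected set $S_{N,i}\cup\ga_{N,i}\subset\Om$. If
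$\om_2(t)$ escapes, then $t\in\Ec$ by Lemma~\ref{l:escape}, and the argument
of the escaping critical value is not in $A_N$. Thus the two rays of $\Ga'_i$
are smooth and do not contain $\om_2(t)$. They do not contain $a_n(t)$, which
has a bounded orbit. Since $t\notin\Sc$, these rays are regular, and neither
$a_n(t)$ nor $\om_2(t)$ is a landing point. It follows that $\Ga'_i$ persists
and separates $a_n$ from $\om_2$ along the whole curve $\ga_{N,i}$.

By Lemma~\ref{l:sep}, all terms in \eqref{e:wind} vanish for this $n$, a
contradiction.
\end{proof}

\section{Infinitely renormalizable stable components are of queer type}
\label{s:queer}

Theorem~\ref{t:trans} now follows quickly.

\begin{proof}[Proof of Theorem~\ref{t:trans}]
Suppose that there are uncountably many parameters as in the statement.
Interchanging the critical points if necessary, we may assume that, for
uncountably many of them, the renormalization has critical point $\om_1$ and
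the same period $p_0$.

Each of these renormalizations extends to an analytic family over a disk. We
can take the disk from a countable base, and let the range of the
quadratic-like maps be a fixed polygon with rational vertices. Hence a single
analytic family accounts for uncountably many of our parameters. By (Q1), all
its members are hybrid equivalent to $P_0=P$.

Thus $\Om$ contains a parameter at which $\om_2$ escapes or is attracted by a
cycle. By Lemma~\ref{l:escape} and Corollary~\ref{c:attr}, we have
$\Ec\ne\0$. This contradicts Theorem~\ref{t:empty}.
\end{proof}

The rest of the argument uses the deformation theory of McMullen and Sullivan
\cite[\S\S6--7]{McS}.

\begin{proof}[Proof of the Main Theorem]
The existence of an invariant line field on the Julia set does not depend on
the point of $\Wc$. Suppose that there is none. There is a disk
$D\subset\Wc$ over which all $f_t$ are quasiconformally conjugate, by a
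holomorphic motion of the plane, to one of them, say $f$. The Beltrami
coefficients of the conjugacies are invariant, so they vanish almost
everywhere on $J(f)$.

Take a renormalization of $f$ hybrid equivalent to an infinitely
renormalizable polynomial $P_0$, say with critical point $\om_1$. Its filled
Julia set lies in $J(f)$. Hence the conjugacies restrict to hybrid
equivalences. Shrinking $D$, we may assume that $D\subset\Om$. By
Theorem~\ref{t:trans}, the set $J(f)$ is connected and $f$ has no attracting
cycles.

We claim that $\om_2$ is not eventually mapped to a Siegel disk. Otherwise,
the boundary of this disk would lie in the closure of the orbit of $\om_1$,
and hence in the orbit of every $K_k$. By \eqref{e:miss}, it would miss all
the cuts $\Ga_m$ of Lemma~\ref{l:cuts}. Its points would then have the side
sequence of some $a_j$, whose minimal period is large for large $m$. This is
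impossible for a continuum of a fixed period.

Thus either both critical points lie in $J(f)$, or $\om_2$ lies in the basin
of the only parabolic cycle of $f$. By the dimension formula of \cite{McS},
in both cases the Teichm\"uller space of $f$ is a point. Hence all $f_t$,
$t\in D$, are affinely conjugate. This is impossible, since an affine
conjugacy class contains only finitely many parameters of $\Cc$.
\end{proof}

It remains to prove the two corollaries.

\begin{proof}[Proof of Corollary~\ref{c:alldeg}]
Write polynomials close to $P$ as $z^2+c+\sum_{j=1}^d\eps_jz^j$. The hybrid
class of $P$ is a complex hypersurface transverse to the quadratic family
\cite{Ly}. Thus its germ is the graph of a holomorphic function
$c=c(\eps_1,\dots,\eps_d)$. If this germ lies in an algebraic hypersurface,
then the function $c$ is algebraic, and so is its restriction to the
$\eps_3$-axis.

We obtain a piece of an algebraic curve consisting of the cubic polynomials
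$z^2+c(\eps_3)+\eps_3z^3$, all having a renormalization hybrid equivalent to
$P$. For small $\eps_3\ne 0$, the second critical point escapes, and its
escape rate tends to infinity as $\eps_3\to 0$. So the curve is non-constant
in the moduli space, and we get a contradiction with Theorem~\ref{t:trans}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hyp}]
Let $f=f_{t_0}$ in an algebraic slice, and extend the given renormalization
to an analytic family $(g_t)$ near $t_0$. For $t$ close to $t_0$, the other
critical point still escapes or is attracted by a cycle.

Suppose that the Julia set of $g_t$ is connected for all $t$ close to $t_0$.
Then these maps are quasiconformally conjugate. Since $c\in\bd(\Mc)$, they
are all hybrid equivalent to $z^2+c$ \cite{DH}, which contradicts
Theorem~\ref{t:trans}. Hence the critical orbit of $g_t$ leaves the domain of
$g_t$ for some parameters arbitrarily close to $t_0$.

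Since straightening is topologically holomorphic over $\Mc$ \cite{DH}, the
straightenings of the maps $g_t$ with $t$ close to $t_0$ cover a neighborhood
of $c$ in $\Mc$. Such a neighborhood contains centers of hyperbolic
components. The corresponding polynomials $f_t$ are hyperbolic.
\end{proof}

\end{document}
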